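\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vk}{{\bf k}}
\newcommand{\vs}{{\bf s}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vE}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\vzero}{{\bf 0}}
\newcommand{\vmu}{{\boldsymbol\mu}}
\newcommand{\vrho}{{\boldsymbol\rho}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\opL}{{\mathbb L}}
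\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Elliptic Jack functions for all nomes]{Explicit formulas for the
elliptic Jack functions at all values of the nome and the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langmann's method gives series for the eigenfunctions of the elliptic
Calogero-Sutherland model. They are known to converge in special cases
for a small nome. We show that, suitably normalized and summed, such
series give a complete orthogonal set of eigenfunctions for every
particle number $N$, every coupling $\lambda>0$ and every nome
$0\leq q<1$. We also prove that the recursion relation behind the
method produces every eigenfunction, for all $q$, unless $\lambda$ is a
fraction with reduced denominator between $2$ and $N-1$. Each of these
exceptions is necessary, except possibly for half-integer $\lambda$ and
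even $N$, where we only rule out the power series solution.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}
In \cite{L05} Langmann derived explicit formulas for the Jack
polynomials and extended them, as formal series, to the elliptic
Calogero-Sutherland (eCS) model. In this paper we turn these series
into a solution for the whole physical range of parameters. We first
fix notation, recall his ansatz and describe what is known.

\bigskip

{\bf The model.} Let $N\geq2$, $\lambda>0$,
$\gamma=2\lambda(\lambda-1)$ and $p=q^2=\ee^{-\beta}\in[0,1)$. Put
\[
\Theta(\xi)=(1-\xi)\prod_{m\geq1}(1-p^m\xi)(1-p^m/\xi),\qquad
\theta(t)=\tfrac{\ii}2\ee^{-\ii t/2}\Theta(\ee^{\ii t}),
\]
and $V=-(\log\theta)''$. This is the $\wp$-function with periods $2\pi$
and $\ii\beta$, up to an additive constant, and
\begin{equation}\label{V}
V(t)=-\sum_{\nu\neq0}S_\nu\ee^{\ii\nu t}\quad(0<\Im t<\beta),\qquad
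S_\nu=\frac{\nu}{1-p^\nu}.
\end{equation}
The eCS Hamiltonian is
$H=-\sum_j\partial_{x_j}^2+\gamma\sum_{j<k}V(x_j-x_k)$. It equals
$D_1^2-2D_2$, where the $D_r$ are the commuting operators \cite{OP,OS}
defined by
\begin{equation}\label{D}
D(u;\vx)=\sum_{r=0}^Nu^{N-r}D_r=\sum_{I}\prod_{\{j,k\}\in I}
\Bigl(-\frac\gamma2V(x_j-x_k)\Bigr)
\prod_{l\ {\rm unpaired}}(u-\ii\partial_{x_l}).
\end{equation}
Here $I$ runs over all sets of disjoint pairs in $\{1,\ldots,N\}$. Both
transposition and $\vx\to-\vx$ turn $D_r$ into $(-1)^rD_r$. For a joint
eigenvalue $\chi\in\C^N$ we therefore write $\chi^*_r=(-1)^r\chi_r$.

Let $\Psi_0(\vx)=\prod_{j<k}\theta(x_j-x_k)^\lambda$ and
$z_j=\ee^{\ii x_j}$. We look for eigenfunctions $\Psi_0(\vx)P(\vz)$
with $P$ in the Hilbert space $\cH$ of symmetric functions on the torus
$|z_j|=1$, with scalar product $(f,g)=\int f\bar g\,|\Psi_0|^2\dd^Nx$.
For $p=0$ the $P$ are the Jack (Laurent) polynomials $J_\vn$
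\cite{McD,St}, labeled by
$\Lambda=\{\vn\in\Z^N:n_1\geq\cdots\geq n_N\}$. Their joint eigenvalues
are $e(\vn+\lambda\vrho)$, where $e=(e_1,\ldots,e_N)$ are the
elementary symmetric polynomials and $\rho_j=(N+1-2j)/2$. A partition
is an $\vn\in\Lambda$ with $n_N\geq0$. We write $\one=(1,\ldots,1)$,
$\vs^2=\sum_js_j^2$ and $(\vE_{jk})_l=\delta_{jl}-\delta_{kl}$.

\bigskip

{\bf Langmann's ansatz.} Let $\xi_j=\ee^{\ii y_j}$,
$\xi^\vu=\ee^{\ii\vu\cdot\vy}$ and
\begin{align*}
\cT&=\{\vy\in\C^N:\Im y_1>\cdots>\Im y_N>\Im y_1-\beta\},\\
\Omega&=\{\vz\in\C^N:p|z_k|<|z_j|\text{ for all }j,k\}.
\end{align*}
With $\Delta(\xi)=\prod_{j<k}\Theta(\xi_j/\xi_k)^\lambda$ and
$G(\vz,\xi)=\prod_{j,k}\Theta(z_j/\xi_k)^{-\lambda}$, the building
blocks of \cite{L05} are
\[
f_\vm(\vz)=\oint\xi^\vm\Delta(\xi)G(\vz,\xi)
\prod_j\frac{\dd\xi_j}{2\pi\ii\xi_j}\qquad(\vm\in\Z^N,\ \vz\in\Omega).
\]
The contours are circles with
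$\max|z_j|<|\xi_1|<\cdots<|\xi_N|<\min|z_j|/p$. We call
$\alpha:\Z^N\to\C$ {\em admissible} if $\sum\alpha(\vm)\xi^\vm$
converges absolutely on $\cT$. Then
\[
K\alpha=\sum_\vm\alpha(\vm)f_\vm
\]
converges absolutely and locally uniformly on $\Omega$. The ansatz is
$P=K\alpha$, where $\alpha$ solves the recursion relation
\begin{equation}\label{rec}
(\opL\alpha)(\vm):=(\vm+\lambda\vrho)^2\alpha(\vm)
-\gamma\sum_{j<k}\sum_{\nu\neq0}S_\nu\,\alpha(\vm-\nu\vE_{jk})
=\cE\alpha(\vm).
\end{equation}
We call $\lambda$ {\em regular} if $k\lambda\notin\Z$ for
$k=1,\ldots,N-1$. We call it {\em exceptional} if it is neither regular
nor an integer, that is, if it is a fraction with reduced denominator
$b\in\{2,\ldots,N-1\}$.

\bigskip

{\bf Previous results.} Langmann \cite{L14} proved that his series
converge for small $q$ under a hypothesis on the energy denominators,
which holds for example if $N=2$ and $\lambda\notin\Z$. Komori and
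Takemura \cite{KT} proved essential self-adjointness for all real $p$
with $|p|<1$. They also proved that ordinary perturbation theory around
the Jack polynomials converges to holomorphic functions for small $p$.
Langmann, Noumi and Shiraishi \cite{LNS} treated the elliptic
Ruijsenaars operators for small $p$, under the analogue of our
condition that $\lambda$ is regular. Rains and Rosengren \cite{RR}
diagonalized the corresponding kernel function as a formal series in
$p$, and Koroteev \cite{Ko} identified formal eigenfunctions at generic
parameters with affine Laumon series. For integer $\lambda$ there are
Bethe ansatz solutions \cite{FV}. We know of no earlier result showing
that the formulas of \cite{L05}, or the ansatz behind them, give all
eigenfunctions when $q$ is not small.

\bigskip

{\bf Plan of the rest of this paper.} In Section~\ref{sec2} we give
formulas for all eigenvalues and eigenfunctions, with no condition on
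$N$, $\lambda$ or $q$. In Section~\ref{sec3} we study when these
eigenfunctions come from solutions of \eqref{rec}. The answer is
positive for all $q$ if $\lambda$ is not exceptional. For exceptional
$\lambda$ the operator $\opL$ can have Jordan blocks, and Theorem~3.1
of \cite{L05} then has to be modified. Section~\ref{sec4} contains
final remarks.

\section{Solution of the elliptic Calogero-Sutherland model}
\label{sec2}
For indeterminates $\vs$ and $\vmu\in\Z^N$, define power series in $p$
by
\begin{align}
A(\vmu;\vs)&=\Res_{E=\vs^2}\ \sum_{d=0}^\infty(-\gamma)^d\sum
\frac{S_{\nu_1}\cdots S_{\nu_d}}{\prod_{i=0}^d[E-(\vs+\vmu_i)^2]},
\label{A}\\
\cE(\vs)&=\vs^2-\gamma\sum_{j<k}\sum_{\nu\neq0}S_\nu
\frac{A(-\nu\vE_{jk};\vs)}{A(\vzero;\vs)}.\label{Es}
\end{align}
The inner sum in \eqref{A} is over all paths
$\vzero=\vmu_0,\vmu_1,\ldots,\vmu_d=\vmu$ with steps
$\vmu_i-\vmu_{i-1}=\nu_i\vE_{j_ik_i}$, where $j_i<k_i$ and
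$\nu_i\neq0$. For $p=0$ and $\vs=\vn+\lambda\vrho$ these are the
coefficients in Theorem~2.1 of \cite{L05}.

As in \cite{LNS}, it is convenient to use the ring
\[
\cR=\C[[w_0,\ldots,w_{N-1}]],\qquad w_0=p\xi_N/\xi_1,\quad
w_j=\xi_j/\xi_{j+1},
\]
in which $p=w_0\cdots w_{N-1}$. By \eqref{V}, each $V(y_j-y_k)$ lies in
the maximal ideal of $\cR$. Hence only finitely many paths contribute
to each power of $p$ in \eqref{A}.

\begin{theorem}\label{thm1}
Let $N\geq2$ and $\lambda>0$.

{\rm(a)} For $0\leq p<1$ there is an orthogonal basis $P_\vn$,
$\vn\in\Lambda$, of $\cH$ such that the $\Psi_0P_\vn$ are joint
eigenfunctions of the $D_r$. Their joint eigenvalues $\chi_\vn$ are
pairwise distinct. Each $P_\vn$ is holomorphic on $\Omega$, satisfies
$P_\vn(\one)=1$, is analytic in $p$ along $[0,1)$, and equals
$J_\vn/J_\vn(\one)$ at $p=0$. Moreover,
$P_{\vn+\one}=z_1\cdots z_NP_\vn$.

{\rm(b)} Let $\vn$ be a partition, $\vs=\vn+\lambda\vrho$, and let
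$\cE_\vn$ be the eigenvalue of $H$ on $\Psi_0P_\vn$. For regular
$\lambda$ the coefficients of \eqref{A} have no pole at $\vs$, and the
Taylor series of $\cE_\vn$ and $P_\vn$ are
\begin{equation}\label{taylor}
\sum_\ell\cE_\vn^{(\ell)}p^\ell=\cE(\vs),\qquad
\sum_\ell P_\vn^{(\ell)}(\vz)p^\ell=
\frac{\sum_\vmu A(\vmu;\vs)f_{\vn+\vmu}(\vz)}
{\sum_\vmu A(\vmu;\vs)f_{\vn+\vmu}(\one)}.
\end{equation}
The $\cE_\vn^{(\ell)}$ and the Laurent polynomials $P_\vn^{(\ell)}$ are
rational in $\lambda$ without poles on $\lambda>0$, and they are the
Taylor coefficients for every $\lambda>0$.

{\rm(c)} For all $0\leq p<1$ and $\vz\in\Omega$,
\begin{equation}\label{ML}
\cE_\vn=\lim_{\delta\downarrow0}\sum_{\ell=0}^\infty
\frac{\cE_\vn^{(\ell)}p^\ell}{\Gamma(1+\delta\ell)},\qquad
P_\vn(\vz)=\lim_{\delta\downarrow0}\sum_{\ell=0}^\infty
\frac{P_\vn^{(\ell)}(\vz)p^\ell}{\Gamma(1+\delta\ell)}.
\end{equation}
\end{theorem}

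The sums in \eqref{taylor} are finite at each order in $p$. Indeed, the
$p^\ell$-term of $f_\vm$ vanishes unless all $m_j+\cdots+m_N\geq-\ell$.
That of $A(\vmu;\vs)$ vanishes unless all $\mu_j+\cdots+\mu_N\leq\ell$
and $\sum_j\mu_j=0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
There are four steps.

\bigskip

{\bf Step 1: Kernel identities.} Consider a point with $x_j=x_k$ at
which no other $V(x_l-x_m)$ is singular. Use the coordinate $t=x_j-x_k$
together with coordinates $x'$ invariant under $x_j\leftrightarrow x_k$.
Let $\cO$ be the ring of holomorphic germs that are even in $t$. Let
$\cA$ be the algebra generated by
\[
\cO,\qquad\partial_{x'},\qquad t\partial_t,\qquad
L=\partial_t^2-\lambda(\lambda-1)t^{-2}.
\]
Then $D_r\in\cA$. To see this, note that in \eqref{D} the indices $j,k$
enter only through
\begin{gather*}
(u-\ii\partial_{x_j})(u-\ii\partial_{x_k})-\tfrac\gamma2V(t),\\
V(x_j-x_l)(u-\ii\partial_{x_k})+V(x_k-x_l)(u-\ii\partial_{x_j}),
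\end{gather*}
and elements of $\cO$.

The algebra $\cA$ preserves $t^\lambda\cO$, and singularities of
codimension two are removable. So the operators
$\tilde D_r=\Psi_0^{-1}D_r\Psi_0$ preserve symmetric holomorphic
functions on subdomains of $\Omega$. They are symmetric operators on
the real analytic elements of $\cH$. For large $\lambda$ this follows
by partial integration in \eqref{D}. It extends to $\lambda>0$ by
analyticity, since $\tilde D_r$ is polynomial in $\lambda$. Both facts
are in \cite[\S4]{KT}.

The next identity is due to Langmann for $H$ \cite{L05}, and its
difference analogue to Ruijsenaars; see \cite{R09}.

\begin{lemma}\label{kernel}
For $p>0$ and $z_j=\ee^{\ii x_j}$, $\xi_j=\ee^{\ii y_j}$, we have
$\tilde D_r(\vx)G=(-1)^r\tilde D_r(\vy)G$.
\end{lemma}

\begin{proof}
Let $F=\Psi_0(\vx)\Psi_0(\vy)\prod_{j,k}\theta(x_j-y_k)^{-\lambda}$ and
$g_N=F^{-1}[D(u;\vx)-D(u;-\vy)]F$. Multiplying $F$ by
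$\exp(\ii c\sum_j(x_j-y_j))$ only shifts $u$ by $c$. It is therefore
enough to show $g_N=0$. We use induction, starting from $g_0=0$.

The function $g_N$ is meromorphic and $2\pi$-periodic. Shifting one
variable by $\ii\beta$ multiplies $F$ by a constant and an exponential
as above, so it only shifts $u$. There are no poles on $x_j=x_k$ or
$y_j=y_k$, since $D_r\in\cA$. On $x_1=y_1$ the function
$\theta(x_1-y_1)^\lambda F$ is a constant times the function $F$ of the
other variables. By \eqref{D}, the pole of $g_N$ there is at most
simple, with residue $\ii\lambda g_{N-1}=0$. So $g_N$ is entire. If
$g_N\neq0$, its leading coefficient in $u$ is elliptic in each
variable, hence a non-zero constant. But
$(\vx,\vy)\to(-\vy,-\vx)$ changes the sign of $g_N$.
\end{proof}

{\bf Step 2: A positive integral operator.} We now prove (a). The idea
of obtaining eigenfunctions from a Hilbert-Schmidt operator built from
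a kernel function, and of using its positivity, is due to Ruijsenaars
\cite{R09,R13}. For $P\in\cH$ put
\[
(QP)(\vz)=\int_{[-\pi,\pi]^N}G(\vz,\xi)P(\xi)|\Psi_0(\vy)|^2\dd^Ny.
\]
This function is holomorphic for $p<|z_j|<1$. Let $p>0$ and
$(Q'P)(\vz)=(QP)(q\vz)$. On the torus, with
$\pi_\nu(\vz)=\sum_jz_j^\nu$, the kernel of $Q'$ is
\[
G(q\vz,\xi)=\exp\Bigl(\lambda\sum_{\nu\neq0}
\frac{q^{|\nu|}}{|\nu|(1-p^{|\nu|})}\,
\pi_\nu(\vz)\overline{\pi_\nu(\xi)}\Bigr).
\]
Expanding, $(Q'P,P)$ is a sum of the numbers $|(P,\pi)|^2$ with
positive coefficients, where $\pi$ runs over all monomials in the
$\pi_\nu$. These monomials span the symmetric Laurent polynomials. So
$Q'$ is compact, positive and injective.

The eigenspaces of $Q'$ are thus finite dimensional, span $\cH$, and
consist of functions holomorphic for $q<|z_j|<1/q$. By Step 1, the
$\tilde D_r$ act on them as commuting symmetric operators. This gives
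an orthogonal basis of joint eigenfunctions. They are homogeneous,
being eigenfunctions of $\tilde D_1$, so they extend to $\Omega$.

Next we show that a symmetric holomorphic joint eigenfunction $P\neq0$
has $P(\one)\neq0$; compare \cite{HO,OS}. Let $h$ be the lowest
homogeneous term of $P$ at $\vx=\vzero$. Let $R_r$ be $\tilde D_r$ with
$\theta(t)$ and $V(t)$ replaced by $t$ and $t^{-2}$. It is homogeneous
of degree $-r$, so $R_rh=0$ and $R_r1=0$. With $g=\ee^{-\vx^2/2}$ and
$f$ a symmetric polynomial,
\[
R_r(fg)=(\ii^re_r(\vx)f+\text{terms of lower degree})\,g.
\]
Thus the functions $R_{r_1}\cdots R_{r_d}\,g$, $d\geq0$, span the space
of all such $fg$. As in Step 1, the $R_r$ are symmetric for the weight
$\prod_{j<k}|x_j-x_k|^{2\lambda}$ on ${\mathbb R}^N$. Choose a constant
$c$ with $h-c$ orthogonal to $g$. Then $h-c$ is orthogonal to all $fg$,
so $h=c$, as claimed. It follows that the joint eigenvalues are simple
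and that we can normalize by $P(\one)=1$.

We turn to the dependence on $p$. Identify $\cH$ with a fixed
$L^2$-space by multiplying with $|\Psi_0|$. Then $H$ is the Sutherland
Hamiltonian, which has compact resolvent, plus a bounded operator that
is holomorphic in $|p|<1$ \cite{KT}. Fix $p_0\in[0,1)$ and an
eigenvalue of $H$ at $p_0$. For $p$ near $p_0$ the range of the
corresponding Riesz projection has a basis that is holomorphic in $p$
in the $L^2$-sense \cite{Ka}.

Apply $Q$ to this basis. The resulting functions are jointly
holomorphic in $(\vz,p)$. If $p_0>0$ they span the same space for real
$p$, since $Q$ acts on each joint eigenfunction by a positive number.
For $p=0$ we have $QJ_\vm=\kappa J_\vm$ with $\kappa>0$ whenever $\vm$
is a partition, by the Cauchy identity and the orthogonality of the
Jack polynomials \cite[VI.10]{McD}. So for $p_0=0$ the same conclusion
holds with $e_N(\vz)^{-k}Qe_N(\vz)^k$, $k$ large, in place of $Q$.
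Here we use that multiplication by $e_N(\vz)$ permutes the joint
eigenfunctions.

In the new basis the $\tilde D_r$ are matrices holomorphic in $p$. Some
linear combination of them has simple spectrum at $p_0$. Hence the
normalized joint eigenfunctions lie on local analytic branches. Along a
branch $|\dd\cE/\dd p|\leq\|\dd H/\dd p\|$, so no energy escapes to
infinity inside $[0,1)$. Every branch therefore extends to all of
$[0,1)$, and we label it by its value at $p=0$. This proves (a).

We record that
\begin{equation}\label{kappa}
QP_\vn=\kappa_\vn P_\vn,\qquad\kappa_\vn>0\ \text{ if $p>0$ or $\vn$ is
a partition}.
\end{equation}
Also $\overline{P_\vn(\vz)}=P_\vn(1/\vz)$ on the torus, since both
sides have joint eigenvalue $\chi_\vn^*$ and equal $1$ at $\one$.

\bigskip

{\bf Step 3: Bloch functions.} Let $X_j$ be the shift
$y_j\to y_j+2\pi$. For $\vk\in\C^N$, let $B(\vk)$ be the space of
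holomorphic functions on $\cT$ with
$X_j\phi=\ee^{2\pi\ii k_j}\phi$ for all $j$. Let $B(\vk;\chi)$ be the
generalized joint eigenspaces of the $D_r$ in $B(\vk)$. For
$\phi\in B(\vk)$ and $\psi\in B(-\vk)$, let $\langle\phi,\psi\rangle$
be the constant Fourier coefficient of $\phi\psi$.

\begin{lemma}\label{bloch}
The spaces $B(\vk;\chi)$ are finite dimensional. The space
$B(\vk;\chi)$ is dual to $B(-\vk;\chi^*)$ and orthogonal to all other
$B(-\vk;\chi')$. The joint eigenvalues, counted with multiplicity, are
continuous in $(\vk,p)$, and the projection belonging to a simple one
is holomorphic. At $p=0$ they are the $e(\vv)$ with $\vv\in\vk+\Z^N$.
\end{lemma}

\begin{proof}
On each torus $\Im\vy={\rm const}$ in $\cT$, the operator $H$ is a
Laplacian with twisted boundary conditions plus a bounded potential. So
it has compact resolvent, holomorphic in $(\vk,p)$, and its transpose
is the same operator for $-\vk$.

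For $E\ll0$ the Neumann series shows that the matrix of $(E-H)^{-1}$ in
the basis $\xi^\vv$, $\vv\in\vk+\Z^N$, does not depend on the torus. By
continuation in $E$, the same holds for each Riesz projection $\Pi$.
The range of $\Pi$ is spanned by the $\Pi\xi^\vv$. Their Fourier series
converge on every torus, so they lie in $B(\vk)$. Thus the $D_r$ act on
this range by commuting matrices, holomorphic in $(\vk,p)$, and their
transposes are the $(-1)^rD_r$. This gives all claims but the last.

At $p=0$ the matrices of $\Pi$ and $D_r$ are triangular. If $\Pi$
belongs to the eigenvalue $\cE$, its diagonal entries are $1$ for
$\vv^2=\cE$ and $0$ otherwise. Since its rank equals its trace, the
$\Pi\xi^\vv$ with $\vv^2=\cE$ form a basis of its range. In this basis
$D_r$ is triangular with diagonal $e_r(\vv)$.
\end{proof}

The map
$\alpha\mapsto\phi_\alpha=\sum\alpha(\vm)\xi^{\vm+\lambda\vrho}$
identifies the admissible sequences with $B(\lambda\vrho)$. By
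\eqref{V} it identifies $\opL$ with $H$. Put
\[
\psi_\vn(\vy)=\xi^{-\lambda\vrho}\Delta(\xi)P_\vn(1/\xi).
\]
Since $\xi^{-\lambda\vrho}\Delta$ is a constant multiple of
$\Psi_0(\vy)$, this is a joint eigenfunction in
$B(-\lambda\vrho;\chi_\vn^*)$. Interchanging the integrations and using
$G(1/\vz,\xi)=G(1/\xi,\vz)$ and \eqref{kappa}, we get
\begin{equation}\label{pair}
(K\alpha,P_\vn)=\kappa_\vn\langle\phi_\alpha,\psi_\vn\rangle .
\end{equation}
Together with Lemma~\ref{bloch} and the completeness of the $P_\vn$,
this gives the following.

\begin{lemma}\label{onto}
For $0<p<1$, $K$ maps $B(\lambda\vrho;\chi_\vn)$ onto $\C P_\vn$. It
annihilates $B(\lambda\vrho;\chi)$ if $\chi$ is none of the
$\chi_\vn$.
\end{lemma}

{\bf Step 4: The Taylor series and its sum.} Suppose that
$s_j-s_k\notin\Z$ for $j\neq k$. By Lemma~\ref{bloch}, $e(\vs)$ is a
simple joint eigenvalue in $B(\vs)$ at $p=0$. Its continuation
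$\chi(\vs;p)$ and the corresponding projection $\Pi$ are holomorphic in
$(\vs,p)$ for small $p$.

For a dense set of $\vs$ we have $(\vs+\vmu)^2\neq\vs^2$ for all
$\vmu\neq\vzero$. For such $\vs$, $\Pi$ is the integral of $(E-H)^{-1}$
around $E=\vs^2$, and the Neumann series gives the Taylor expansion
\begin{equation}\label{Pi}
\Pi\xi^\vs=\sum_\vmu A(\vmu;\vs)\xi^{\vs+\vmu}.
\end{equation}
By continuity, the coefficients of $A$ are regular and \eqref{Pi} holds
whenever $s_j-s_k\notin\Z$ for $j\neq k$. The coefficient of $\xi^\vs$
in the eigenvalue equation shows that the energy is $\cE(\vs)$.

Let $\lambda$ be regular, $\vn$ a partition and
$\vs=\vn+\lambda\vrho$. By Lemma~\ref{onto}, $\chi_\vn(p)$ is a joint
eigenvalue in $B(\vs)$, and it tends to $e(\vs)$ as $p\to0$. So it
equals $\chi(\vs;p)$ for small $p$, and $K$ maps \eqref{Pi} to
$c(p)P_\vn$ for some $c(p)$. At $p=0$ the functions
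$\xi^{-\vs}\Pi\xi^\vs$ and $\xi^\vs\psi_\vn$ are power series in
$w_1,\ldots,w_{N-1}$ with non-zero constant terms. Hence $c(0)\neq0$ by
\eqref{pair}. Evaluating at $\vz=\one$ identifies $c(p)$ and proves
\eqref{taylor}.

For any $\lambda>0$ the Taylor coefficients can also be computed in the
Jack basis, as in \cite{KT}. The Taylor coefficients of $\tilde D_r$
preserve symmetric Laurent polynomials and are polynomial in $\lambda$.
Consider $\tilde D_rP_\vn=\chi_{\vn,r}P_\vn$ at order $p^\ell$,
$\ell\geq1$. Its $J_\vn$-component gives the next coefficient of
$\chi_{\vn,r}$. For $\vm\neq\vn$, its $J_\vm$-component gives that of
$P_\vn^{(\ell)}$ after division by
$e_r(\vm+\lambda\vrho)-e_r(\vn+\lambda\vrho)$. At any given
$\lambda>0$ this is non-zero for some $r$, and only finitely many $\vm$
occur. The condition $P_\vn^{(\ell)}(\one)=0$ fixes the remaining
component. So all coefficients are rational in $\lambda$ and regular
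for $\lambda>0$. This proves (b).

Finally, we use Mittag-Leffler's theorem \cite[Theorem 32]{Ha}: if a
convergent power series $\sum c_\ell p^\ell$ continues analytically
along $[0,p]$, then $\sum c_\ell p^\ell/\Gamma(1+\delta\ell)$ tends to
the value of the continuation as $\delta\downarrow0$. Thus (c) follows
from (a).
\end{proof}

\section{Solution of the recursion relation}
\label{sec3}
Lemma~\ref{onto} only provides generalized eigenvectors of $\opL$. For
$N\geq3$ we have no scalar product making $\opL$ symmetric, so its
eigenvalues might collide and form Jordan blocks as $q$ grows. We show
that, unless $\lambda$ is exceptional, this never obstructs the ansatz.

\begin{theorem}\label{thm2}
{\rm(a)} For all $\lambda>0$, $0<p<1$ and $\vn\in\Lambda$ there is an
admissible $\alpha$ with $K\alpha=P_\vn$ and
$(\opL-\cE_\vn)^d\alpha=0$ for some $d\geq1$.

{\rm(b)} If $\lambda$ is not exceptional one can always take $d=1$, so
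that $\alpha$ solves \eqref{rec}. If $\lambda$ is regular, then
$\dim B(\lambda\vrho;\chi_\vn)=1$. For a partition $\vn$ the solution
in this space is analytic in $p$ along $[0,1)$. It is the sum, in the
sense of \eqref{ML}, of
\begin{equation}\label{alpha}
\alpha_\vn(\vm)=\frac{A(\vm-\vn;\vs)}
{\sum_\vmu A(\vmu;\vs)f_{\vn+\vmu}(\one)},\qquad\vs=\vn+\lambda\vrho.
\end{equation}

{\rm(c)} Let $\lambda$ be exceptional, with denominator $b$. Then for
some partitions $\vn$ the relation \eqref{rec} has no formal solution
with $\cE\in\C[[p]]$ and $\phi_\alpha\in\xi^{\vn+\lambda\vrho}\cR$ of
leading coefficient $1$.

{\rm(d)} Suppose in addition that $b\geq3$ or that $N$ is odd. Then
there are partitions $\vn$ such that, for all sufficiently small $p>0$,
no admissible solution of \eqref{rec} with $\cE=\cE_\vn$ has
$K\alpha=P_\vn$. If $b$ divides $N-1$, every partition has this
property.
\end{theorem}

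By \eqref{pair}, solutions with $\cE\neq\cE_\vn$ cannot give $P_\vn$
either. So if $N$ is odd or $\lambda\notin\frac12+\Z$, the ansatz gives
all eigenfunctions for all $0<q<1$ if and only if $\lambda$ is not
exceptional. The simplest failure is the ground state for $N=3$ and
$\lambda=1/2$.

Part (a) is contained in Lemma~\ref{onto}.

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
If $\lambda$ is an integer, $\phi=\Psi_0P_\vn$ itself lies in
$B(\lambda\vrho)$. Moving the contour to the real torus shows that
$\langle\phi,\psi_\vn\rangle$ is a non-zero multiple of
$(P_\vn,P_\vn)$. The claim then follows from \eqref{pair}.

Now let $\lambda$ be regular and $0<p<1$. Write $\psi=\psi_\vn$ and
$\chi^0=\chi_\vn^*$. We prove in three steps that
\begin{equation}\label{goal}
B(-\lambda\vrho;\chi^0)=\C\psi .
\end{equation}
This suffices. By Lemmas~\ref{bloch} and \ref{onto},
$B(\lambda\vrho;\chi_\vn)$ is then a line that depends analytically on
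$p$ and on which $K$ does not vanish. Step 4 above gives analyticity at
$p=0$ and the Taylor series \eqref{alpha}.

\bigskip

{\bf Step 1: Monodromy.} The polynomial ring in $N$ variables is free
of rank $N!$ over the symmetric polynomials, and $D_r$ has principal
symbol $e_r$. So the system $D_r\phi=\chi_r\phi$ is an integrable
connection of rank $N!$ away from the poles of the potential, and it is
polynomial in $\chi$ \cite{OS}. Its solutions on the convex set $\cT$
form an $N!$-dimensional space $\cS(\chi)$ that depends holomorphically
on $\chi$.

Call a function on $\cT$ {\em finite} if it lies in a finite
dimensional space invariant under the $D_r$. For the same reason,
finite functions continue along all paths avoiding the poles. For
$1\leq i<N$ put $t=y_i-y_{i+1}$. Define $T_i\phi$ by continuing $\phi$
across the face $\Im t=0$ of $\cT$ through $-2\pi<t<0$, and then
exchanging $y_i$ and $y_{i+1}$. Locally this is
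$t\to\ee^{\ii\pi}t$, and $T_i^{-1}$ is obtained by crossing through
$0<t<2\pi$. Hence $T_iX_i=X_{i+1}T_i^{-1}$, and $T_i$ commutes with
$X_j$ for $j\neq i,i+1$.

These relations and the next one define an affine Hecke algebra, as in
\cite{HO,Ch}. Put $\tau=\ee^{\ii\pi\lambda}$.

\begin{lemma}\label{hecke}
Let $2\lambda\notin\Z$. On finite functions,
$(T_i-\tau)(T_i+\tau^{-1})=0$. Moreover, $T_i\phi=\tau\phi$ if and only
if $\phi\in t^\lambda\cO$ near the points $t=0$ of the open face.
\end{lemma}

\begin{proof}
Let $\phi$ be the vector formed by a basis of a finite dimensional
invariant space. We have
$(t\partial_t)^2=t^2L+t\partial_t+\lambda(\lambda-1)$. So $\cA$ is
spanned over $\cO$ by the operators
$(t\partial_t)^\epsilon\partial_{x'}^aL^m$ with $\epsilon\in\{0,1\}$.
Modulo the symbols of the $D_r$, the polynomials in the symbols of
$\partial_{x'}$ and $L$ are spanned by finitely many monomials. By
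induction on the order, $\cA\phi$ is a finitely generated
$\cO$-module. It is stable under $t\partial_t$, so $\phi$ has a regular
singularity at $t=0$. Thus $\phi$ is a finite sum of terms
$t^\mu(\log t)^mg$ with $g$ in $\cO$.

Now $H\phi$ is a constant matrix times $\phi$, and $H+2L$ involves only
$\cO$ and $\partial_{x'}$. So the part of $\phi$ with $\mu$ in a given
class modulo $2$ satisfies the same equation. So does the coefficient
of the highest power of $\log t$ in this part. The lowest term of any
such solution is annihilated by $L$. It is therefore a multiple of
$t^\lambda$ or $t^{1-\lambda}$, without logarithm. These two exponents
lie in different classes. If a logarithm occurred, its highest power
would thus already occur in the lowest term, which is impossible. Hence
the components of $\phi$ lie in $t^\lambda\cO\oplus t^{1-\lambda}\cO$.
\end{proof}

Assume $2\lambda\notin\Z$ until further notice. Let $\phi\in B(\vk)$ be
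finite, with $k_i-k_{i+1}\notin\Z$, and let $\sigma_i$ be the
transposition $(i,i+1)$. The relations above give
\begin{equation}\label{inter}
(T_i-c_i(\vk))\phi\in B(\sigma_i\vk),\qquad
c_i(\vk)=\frac{\tau-\tau^{-1}}{1-\ee^{2\pi\ii(k_i-k_{i+1})}} .
\end{equation}
Call $\vk$ {\em general} if no $k_j-k_l$ with $j\neq l$ is congruent to
$0$ or $\pm\lambda$ modulo $\Z$. For general $\vk$ we have
$c_i(\vk)\neq\tau,-\tau^{-1}$, so the operators in \eqref{inter} are
injective. We conclude:
\begin{equation}\label{orbit}
\text{if $\vk$ is general and $\cS(\chi)\cap B(\vk)\neq0$, then }
\cS(\chi)\cap B(\sigma\vk)\neq0\ \ \forall\sigma\in S_N.
\end{equation}
In that case these $N!$ subspaces span $\cS(\chi)$.

By Lemma~\ref{bloch} we can let $(\vk,\chi)$ in \eqref{orbit} tend to
$(-\lambda\vrho,\chi^0)$. So the joint eigenvalues of the $X_j$ on
$\cS(\chi^0)$ are the $N!$ permutations of
$(\ee^{-2\pi\ii\lambda\rho_j})_j$. They are distinct, because $\lambda$
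is regular.

\bigskip

{\bf Step 2: Particles on two circles.} The next lemma is the reason
why no condition on $q$ is needed. It uses the familiar fact that
$V(t+\ii\beta/2)$ is real and smooth for real $t$.

\begin{lemma}\label{circles}
Fix $i$. Let $\phi\in B(-\lambda\vrho)$ satisfy
$(D_r-\chi^0_r)\phi=v_r\psi$ for all $r$, and $T_j\phi=\tau\phi$ for
all $j\neq i$. Then all $v_r$ vanish.
\end{lemma}

\begin{proof}
The function $U=\phi/\Psi_0$ is $2\pi$-periodic. Extend it by symmetry
to the images of $\cT$ under $S_i\times S_{N-i}$. By
Lemma~\ref{hecke}, the extension is holomorphic across the open faces
between these images, including the points with $t\in2\pi\Z$. By
Bochner's theorem \cite[Theorem 2.5.10]{Ho}, a holomorphic function on
a connected tube extends to the convex hull. So $U$ is holomorphic for
\[
0<\Im(y_j-y_k)<\beta\qquad(j\leq i<k).
\]
The same is true of $\psi/\Psi_0$.

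This region contains the torus on which $\Im y_j=\beta/2$ for $j\leq i$
and $\Im y_j=0$ for $j>i$. All potentials in \eqref{D} are real there,
and the multipliers of $\Psi_0$ have modulus one. As in Step 1 of
Section~\ref{sec2}, the $\tilde D_r$ are therefore symmetric on
analytic $S_i\times S_{N-i}$-invariant functions on this torus, for the
weight $|\Psi_0|^2$. Since $\chi^0$ is real, integration over the torus
gives
\[
v_r\int|\psi|^2=\int\bar\psi\,(D_r-\chi^0_r)\phi
=\int\phi\,\overline{(D_r-\chi^0_r)\psi}=0.\qedhere
\]
\end{proof}

{\bf Step 3: Quasi-momenta as local coordinates.} By Step 1, for $\chi$
near $\chi^0$ the space $\cS(\chi)$ has a basis of joint eigenvectors
of the $X_j$ that is holomorphic in $\chi$. It contains
$\phi_\chi\in B(\vk(\chi))$, with $\phi_{\chi^0}=\psi$ and
$\vk(\chi^0)=-\lambda\vrho$, and elements
$\phi^i_\chi\in B(\sigma_i\vk(\chi))$. By \eqref{inter}, with
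$c_i=c_i(\vk(\chi))$,
\[
T_i\phi_\chi=c_i\phi_\chi+a_i\phi^i_\chi,\qquad
T_i\phi^i_\chi\in a_i'\phi_\chi+\C\phi^i_\chi
\]
for some holomorphic functions $a_i,a_i'$ of $\chi$. The quadratic
relation gives
\[
a_ia_i'=(\tau-c_i)(c_i+\tau^{-1}).
\]
At $\chi^0$ we have $c_i=\tau$ and $a_i=0$, since $T_i\psi=\tau\psi$.
Take differentials at $\chi^0$. As $\dd c_i$ is a non-zero multiple of
$\dd(k_i-k_{i+1})$, we find
\begin{equation}\label{dk}
\dd(k_i-k_{i+1})=\epsilon_i\,\dd a_i,\qquad
\dd(k_1+\cdots+k_N)=\dd\chi_1
\end{equation}
for some constants $\epsilon_i$. The second identity holds because
$D_1$ generates simultaneous translations.

Fix $i$. Let $\vv\in\C^N$ be annihilated by the $N$ linear forms
\begin{equation}\label{forms}
\dd\chi_1,\qquad\dd(k_i-k_{i+1}),\qquad\dd a_j\quad(j\neq i).
\end{equation}
Let $\phi_\vv$ be the derivative of $\phi_\chi$ at $\chi^0$ in the
direction $\vv$, so that $(D_r-\chi^0_r)\phi_\vv=v_r\psi$. By
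\eqref{dk}, $\dd\vk(\vv)=0$. Hence $\phi_\vv\in B(-\lambda\vrho)$ and
$T_j\phi_\vv=\tau\phi_\vv$ for $j\neq i$. Lemma~\ref{circles} gives
$\vv=0$. So the forms \eqref{forms} are linearly independent, and in
particular $\epsilon_i\neq0$. This holds for every $i$, so \eqref{dk}
shows that $\dd\vk$ is invertible.

Suppose that \eqref{goal} fails. Then there is a
$\phi\in B(-\lambda\vrho)$, not proportional to $\psi$, with
$(D_r-\chi^0_r)\phi=v_r\psi$ for some $\vv$. The difference
$\phi-\phi_\vv$ lies in $\cS(\chi^0)$, and in the generalized joint
eigenspace of the $X_j$ that contains $\psi$. By Step 1 it is a
multiple of $\psi$. Thus $\phi_\vv\in B(-\lambda\vrho)$, which means
$\dd\vk(\vv)=0$. So $\vv=0$ and $\phi\in\C\psi$, a contradiction.

A regular $\lambda$ can have $2\lambda\in\Z$ only if $N=2$. In that
case the $D_r$ are symmetric on $B(-\lambda\vrho)$ for integration over
a torus $\Im(y_1-y_2)=\beta/2$, so they have no Jordan blocks. The
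space $\cS(\chi^0)$ is spanned by $\psi(y_1,y_2)$ and
$\psi(y_2+\ii\beta,y_1)$, which have different multipliers. This gives
\eqref{goal} again.
\end{proof}

For the negative results we need one computation.

\begin{lemma}\label{obst}
Let $\lambda\notin\Z$ and $j<k$. Fix $u_j,\ldots,u_k$ such that
$M=u_j-u_k$ is a positive integer. There is a non-zero polynomial in
the remaining entries of $\vu$ with the following property. Wherever it
does not vanish, $H$ has no eigenfunction in $\xi^\vu\cR$ with leading
coefficient $1$ and eigenvalue in $\C[[p]]$.
\end{lemma}

\begin{proof}
Set $w_j=\cdots=w_{k-1}=0$, so that the eigenvalue becomes $\vu^2$. The
product of the other $w_l$ is $W=p\xi_k/\xi_j$. Consider the eigenvalue
equation at the monomials dividing $W^M$. The coefficient of a monomial
$p^\ell\xi^\vmu$ enters its own equation with the factor
$2\vu\cdot\vmu+\vmu^2$. For $W^m$ this factor is $2m(m-M)$. For every
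other divisor it is a non-constant affine function of the remaining
entries.

So the equations at the proper divisors determine their coefficients
rationally, and the equation at $W^M$ requires a certain rational
function of the remaining entries to vanish. We must show that this
function is not zero. Let the remaining entries, if any, tend to
infinity along a generic ray. Only powers of $W$ survive, and the
equations become
\[
\vartheta(\vartheta-M)g=\lambda(\lambda-1)\frac{W}{(1-W)^2}\,g
\pmod{W^{M+1}},\qquad g(0)=1,
\]
where $\vartheta=W\partial_W$. With $g=(1-W)^\lambda\sum h_mW^m$ this
reads
\[
m(m-M)h_m=(\lambda+m-1)(\lambda+m-1-M)h_{m-1},\qquad h_0=1.
\]
Since $\lambda\notin\Z$, the equation for $m=M$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(c) and (d)]
Put $\vs=\vn+\lambda\vrho$. If $b$ divides $k-j>0$, then $s_j-s_k$ is a
positive integer. For fixed $n_j\geq\cdots\geq n_k$, the other entries
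of $\vn\in\Lambda$ range over a Zariski dense set. Adding a multiple of
$\one$ to $\vn$ does not affect solvability. So (c) follows from
Lemma~\ref{obst} with $\vu=\vs$, $j=1$ and $k=b+1$. We prove (d) in
three steps.

\bigskip

{\bf Step 1: Series with partial symmetry.} Split $\{1,\ldots,N\}$ into
intervals, called blocks. Call $\vu$ {\em adapted} if
$u_{l+1}-u_l\in\lambda+\Z_{\geq0}$ whenever $l$ and $l+1$ are in the
same block. Let $\Psi'$ be the product of those factors of
$\Psi_0(\vy)$ whose two indices are in the same block. For adapted
$\vu$, consider the elements of $\xi^\vu\cR$ that are $\Psi'$ times a
series symmetric in each block. By Step 1 of Section~\ref{sec2},
applied term by term, the $D_r$ preserve this space.

Monomial symmetric functions give a topological basis of this space.
Its leading terms are the $p^\ell\xi^\vv\in\xi^\vu\cR$ with $\vv$
adapted, and $D_r$ is triangular with diagonal $e_r(\vv)$. Let
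$\cM(\vu)$ be the generalized joint eigenspace for $e(\vu)$, taken
modulo each power of the maximal ideal. It is a free $\C[[p]]$-module,
with one generator for each adapted permutation of $\vu$ in
$\vu+\Z^N$. One generator has leading term $\xi^\vu$.

Suppose that $\lambda$ and $\vu$ depend linearly on a parameter, with
$\vu$ staying adapted. Then $\cM(\vu)$ deforms to an invariant module
of the same rank, whose coefficients are rational in the parameter and
regular at its initial value. Indeed, the construction only divides by
differences of diagonal entries that are non-zero initially.

For a single block, $\cM(-\vs)$ has rank one. By the uniqueness of the
recursion in Step 4 of Section~\ref{sec2}, it is generated by the
Taylor series $\psi$ of $\psi_\vn$.

Write $N=cb+N'$ with $1\leq N'\leq b$, and put $j=\min(N',b-1)$ and
$k=j+cb$. The assumption in (d) gives $j<b$ and $N-k+1<b$. Let $\sigma$
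be the transposition $(j,k)$. Take the blocks
\begin{equation}\label{blocks}
[1,j-1],\quad\{j\},\quad[j+1,k-1],\quad\{k\},\quad[k+1,N],
\end{equation}
of which the first and last may be empty. We claim that the only
adapted permutations of $-\vs$ in $-\vs+\Z^N$ are $-\vs$ and
$-\sigma\vs$.

Such a permutation has entries $-s_{i_l}$, where
$i_l\equiv l\pmod b$ and $i_l$ increases on each block. On the middle
block, $i_l-l$ is thus a non-decreasing sequence of multiples of $b$
between $-j$ and $N-k+1$. So it is zero there. Among the other indices,
only $j$ and $k$ are congruent modulo $b$. This proves the claim.

We now choose $\vn$ so that Lemma~\ref{obst} applies to
$\vu=-\sigma\vs$. If $b$ divides $N-1$, then $j=1$ and $k=N$, so every
$\vn$ qualifies.

\bigskip

{\bf Step 2: A formal Jordan block.} Write $\equiv$ for equality modulo
$(H-\cE_\vn)\,\xi^{-\vs}\cR[p^{-1}]$. We show that $\psi\equiv0$.

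Let $l\in\{j-1,j,k-1,k\}$, and take the two blocks $[1,l]$ and
$[l+1,N]$. The vector $-\sigma\vs$ decreases at two places, so it is
not adapted. Hence $\cM(-\vs)$ has rank one. Add a parameter to the
first $l$ entries of $-\vs$ and differentiate the resulting eigenvalue
equation. This gives
\[
(H-\cE_\vn)\bigl(\ii(y_1+\cdots+y_l)\psi\bigr)\equiv
\bigl(-2(s_1+\cdots+s_l)+O(p)\bigr)\psi,
\]
where the factor on the right is in $\C[[p]]$. Combining the four
values of $l$,
\begin{equation}\label{first}
(H-\cE_\vn)\bigl(\ii(y_j-y_k)\psi\bigr)\equiv
\bigl(-2(s_j-s_k)+O(p)\bigr)\psi .
\end{equation}

Next take the blocks \eqref{blocks}. Call the given coupling
$\lambda_0$, and deform the rank two module $\cM(-\sigma\vs)$ by
varying $\lambda$, with $\vs=\vn+\lambda\vrho$. For all but countably
many $\lambda$ it contains the formal joint eigenfunction with leading
term $\xi^{-\sigma\vs}$. By \eqref{Pi}, its energy is
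$\cE(-\sigma\vs)$.

The series $\cE(\vu)$ is symmetric in $\vu$. Indeed, let
$2\lambda\notin\Z$, $\vu$ general and $p>0$ small. By \eqref{orbit},
$\chi(\vu;p)$ is also a joint eigenvalue in $B(\sigma\vu)$. It is close
to $e(\vu)$, so it equals $\chi(\sigma\vu;p)$. Therefore
$\cE(-\sigma\vs)=\cE(-\vs)$, which is the energy $\cE_\vn$ of $\psi$.

It follows that the $2\times2$ matrix of $H-\cE_\vn$ on our module has
determinant zero, identically in $\lambda$. By Lemma~\ref{obst}, this
matrix is not zero at $\lambda_0$. A column of its adjugate thus gives
a family $\psi'$ with $H\psi'=\cE_\vn\psi'$ that is non-zero at
$\lambda_0$. At $\lambda_0$ the kernel has rank one and contains
$p^{s_j-s_k}\psi$. So $\psi'=h\psi$ there, for some non-zero
$h\in\C((p))$.

Differentiate the eigenvalue equations of $\psi'$ and $\psi$ at
$\lambda_0$ and subtract. This shows that $H-\cE_\vn$ annihilates
\[
h^{-1}\partial_\lambda\psi'-\partial_\lambda\psi\ \in\
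\ii(k-j)(y_j-y_k)\psi+\xi^{-\vs}\cR[p^{-1}],
\]
where we used $\vrho-\sigma\vrho=(k-j)\vE_{jk}$. So the left side of
\eqref{first} is $\equiv0$. Since $s_j\neq s_k$, we get $\psi\equiv0$.

\bigskip

{\bf Step 3: From formal series to small $p$.} Suppose that, for a
sequence $p\downarrow0$, there are solutions of \eqref{rec} with
$\cE=\cE_\vn$ and $K\alpha=P_\vn$. By \eqref{pair} they have
$\langle\phi_\alpha,\psi_\vn\rangle\neq0$. They lie in the range of the
Riesz projection $\Pi$ of $H$ on $B(\lambda\vrho)$ around $\vs^2$. This
range has a basis of functions $\Pi\xi^\vv$, holomorphic near $p=0$,
with Taylor series in $\xi^\vv\cR$.

The rank of a holomorphic matrix is constant on a small punctured disc.
Apply this to the matrix of $H-\cE_\vn$, with and without the extra row
$\langle\,\cdot\,,\psi_\vn\rangle$. We obtain a holomorphic family
$\phi(p)$ with $H\phi=\cE_\vn\phi$ for which
$\langle\phi,\psi_\vn\rangle$ is not identically zero. But the Taylor
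series of this pairing is the constant term in $\xi$ of the product of
the two formal series, and $H$ is symmetric for this formal pairing. So
it vanishes by Step 2, a contradiction.
\end{proof}

\section{Final remarks}
\label{sec4}
{\bf 1.} It was asked in \cite{L05} whether additional,
non-perturbative solutions appear for larger $q$. By
Theorem~\ref{thm1}, the continuations of the Jack polynomials are
complete for every $q$. By Lemma~\ref{onto}, the solutions of
\eqref{rec} belonging to any other joint eigenvalue give the zero wave
function. This also accounts for the overcompleteness discussed in
\cite{L14}.

\bigskip

{\bf 2.} We do not claim that the series \eqref{taylor} converge in the
ordinary sense for all $p<1$. Numerical results for $N=2$ indicate that
they do not \cite{T}. In contrast, the expansions in the $f_\vm$ in
Theorem~\ref{thm2} converge absolutely for all $p<1$.

\bigskip

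{\bf 3.} One case of the classification remains open. For half-integer
$\lambda$ and even $N\geq4$, Theorem~\ref{thm2}(c) rules out the power
series solution of \eqref{rec} for some $\vn$. We have not ruled out
other solutions with $K\alpha=P_\vn$. Theorem~\ref{thm1} and
Theorem~\ref{thm2}(a) hold in this case too.

\end{document}
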